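\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lnk}{lnk}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}

\begin{frontmatter}

\title{Stably Parallelizable Manifolds and Coloring Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the independence complex of a graph $\Gamma$ is a piecewise-linear sphere, the Lov\'{a}sz complex $\Hom(\Gamma,K_n)$ is a manifold. We prove that, for each $n\geq4$, the components of these graph coloring manifolds are exactly the closed connected stably parallelizable manifolds. In particular they are orientable, as conjectured by Csorba and Lutz. We also prove the corresponding characterization for manifolds with a free involution.
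\end{abstract}

\end{frontmatter}

\section{Introduction}

Equivariant topology entered graph coloring with Lov\'{a}sz's solution of Kneser's problem \cite{L78}. In present-day language, his argument rests on one computation: the colorings of an edge with $n$ colors form a sphere $S^{n-2}$, on which reversing the edge acts antipodally.

Csorba \cite{C05} conjectured that the colorings of a pentagon form the Stiefel manifold $V_{n-1,2}$. Schultz \cite{S08} proved this, and Dover and \"{O}zayd\i n \cite{DO13} proved that the homeomorphism can be chosen to respect the natural involutions. They describe the resulting model as mysterious. What property of spheres and Stiefel manifolds allows them to be spaces of colorings, and which other manifolds have it? We show that, for components, the answer is stable parallelizability, both with and without an involution.

A \textbf{multimorphism} $\phi$ from a finite simple graph $\Gamma$ to the complete graph $K_n$ gives each vertex $v$ a nonempty set $\phi(v)\subseteq\{1,\ldots,n\}$ of colors, so that adjacent vertices get disjoint sets. The \textbf{Lov\'{a}sz complex} $\Hom(\Gamma,K_n)$ \cite{BK06} has one cell for each $\phi$, the product of the simplices on the sets $\phi(v)$. Its vertices are the proper $n$--colorings of $\Gamma$. The \textbf{independence complex} $\ind(\Gamma)$ is the simplicial complex of all sets of pairwise non-adjacent vertices.

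Csorba and Lutz \cite{CL06} showed that $\Hom(\Gamma,K_n)$ is a PL (piecewise-linear) manifold for all $n$ exactly when $\ind(\Gamma)$ is a PL sphere. In that case they call it a \textbf{graph coloring manifold}. Their examples include products of spheres, surfaces, and Seifert manifolds, and they conjectured that all graph coloring manifolds are orientable. There are universality theorems for Lov\'{a}sz complexes, due to Csorba \cite{C07} and Dochtermann \cite{D09}, but these vary the target graph and control only the homotopy type. Our result is closer in form to the theorem of Kapovich and Millson \cite{KM02} on configuration spaces of planar linkages. Every closed smooth manifold occurs there, whereas here there is an obstruction.

We call a closed PL manifold $M$ \textbf{stably parallelizable} if some $M\times\R^m$ is PL homeomorphic to an open subset of a Euclidean space. By the Cairns--Hirsch theorem (see \cite{LR65}), these are the PL manifolds underlying closed smooth manifolds with stably trivial tangent bundle. Let $G=\Z/2\Z$. A closed PL manifold $M$ with a free PL action of $G$ is \textbf{equivariantly stably parallelizable} if there are real representations $U$ and $U'$ of $G$ such that $M\times U$ is equivariantly PL homeomorphic to an open subset of $U'$. The \textbf{index} of $M$ is the least $k$ for which there is an equivariant map from $M$ to the antipodal sphere $S^k$.

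An involution of $\Gamma$ induces involutions of $\ind(\Gamma)$ and of $\Hom(\Gamma,K_n)$. We call it \textbf{linear} if its action on the infinite cone over $\ind(\Gamma)$ is PL conjugate to a linear action on a Euclidean space. The reflections of the edge and of the pentagon are linear.

\begin{maintheorem}
\textup{(a)} Let $n\geq4$. A closed connected PL manifold $M$ is PL homeomorphic to a component of a graph coloring manifold $\Hom(\Gamma,K_n)$ if and only if $M$ is stably parallelizable. For $n\geq5$, the graph can be chosen so that every component is PL homeomorphic to $M$.

\textup{(b)} Let $M$ be a closed PL manifold with a free involution, of index $k$, and let $n\geq\max(4,k+3)$. Then $M$ is equivariantly PL homeomorphic to a union of components of a graph coloring manifold $\Hom(\Gamma,K_n)$, with the action induced by a linear involution of $\Gamma$, if and only if $M$ is equivariantly stably parallelizable. The involution of $\Gamma$ can be chosen to flip an edge.
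\end{maintheorem}

The bound $n\geq4$ is sharp, since three colors produce only tori (Proposition \ref{three}). A flipped edge gives an equivariant map to $\Hom(K_2,K_n)\approx S^{n-2}$. So for such involutions the bound $k+3$ could be lowered by at most one.

The ``only if'' statements are short. For the converses, we first write $M$ as a level set in a sphere obtained from a cross-polytope by subdividing edges. One such subdivision turns a square into a pentagon, and we show that each of them can be traded for a separate pentagon without changing the level set. This presents $M$ by a network of edges and pentagons. A second round of edge subdivisions assembles the network into a single independence complex.

The last step borrows an idea from the work of Bonsma and Cereceda \cite{BC09} on the complexity of recoloring: vertices of frozen color impose lists, and paths with short lists carry information. The additional difficulty here is that $\ind(\Gamma)$ has to stay a sphere, so that edges and vertices cannot be added at will, and that the homeomorphism type has to be preserved.

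Section 2 fixes notation and collects facts about edge subdivisions. Section 3 treats level sets in labeled spheres and reduces them to joins of pentagons and $0$--spheres. Section 4 converts such joins into graphs. The Main Theorem and its consequences are proved in Section 5.

\section{Notation and Basics}

Complexes are finite, manifolds to be realized are nonempty, and $\approx$ denotes PL homeomorphism. We write $\tau$ for the generator of $G$ and $\approx_G$ for equivariant PL homeomorphism. Our reference for PL topology is \cite{RS82}. Simplicial complexes contain the empty face, $*$ denotes the join, and $S(p,q)$ is the $0$--sphere with vertices $p$ and $q$. The boundary $\Diamond$ of a cross-polytope is a join of $0$--spheres. The independence complex of a disjoint union of graphs is the join of their independence complexes.

The \textbf{cone} of a simplicial complex $L$ with vertex set $V$ is
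\begin{equation*}
\cone(L):=\{x\in\R^V_{\geq0}\;|\;\text{the support of $x$ is a face of $L$}\}.
\end{equation*}
We have $\cone(K*L)=\cone(K)\times\cone(L)$. If $L$ is a PL sphere, then $\cone(L)$ is PL homeomorphic to a Euclidean space.

Two elementary facts will be used without further comment. First, complexes of convex polytopes with isomorphic face posets are PL homeomorphic, because their barycentric subdivisions are isomorphic. If $G$ acts by maps that are affine on cells and the poset isomorphism is equivariant, then so is the homeomorphism (compare \cite{DO13}, Lemma 2.1). Second, suppose a map is affine on each cell of a polyhedral complex. Then any compact fiber is a complex of polytopes, and its face poset consists of those cells whose relative interiors meet the fiber.

Let $ab$ be an edge of a simplicial complex $K$. The \textbf{edge subdivision} $K_{ab}$ has one new vertex $w$, which may be placed anywhere inside the edge. Its faces are the faces $\rho\in K$ not containing both $a$ and $b$, together with the sets $\rho\cup\{w\}$ for those of them with $\rho\cup\{a,b\}\in K$. Subdivisions at disjoint edges commute.

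Edge subdivisions preserve the class of independence complexes (see \cite{LN16}). Indeed $\ind(\Gamma)_{ab}=\ind(\Gamma_{ab})$, where $\Gamma_{ab}$ is obtained from $\Gamma$ by joining a new vertex $w$ to every neighbor of $a$ and every neighbor of $b$, and then joining $a$ to $b$.

\begin{lemma}\label{links}
Let $Y$ be a face of $K$, with link $J=\lnk_K(Y)$.
\begin{itemize}
\item[(i)] If $Y\cup\{a,b\}\notin K$, then $Y$ is a face of $K_{ab}$ with link $J$.
\item[(ii)] If $ab$ is an edge of $J$, then $Y$ is a face of $K_{ab}$ with link $J_{ab}$.
\item[(iii)] If $a,b\in Y$, then in $K_{ab}$ the face $(Y\setminus\{a\})\cup\{w\}$ has link $J$, and the face $(Y\setminus\{a,b\})\cup\{w\}$ has link $J*S(a,b)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), no face containing $Y$ is removed or created. For (ii), restrict the description of $K_{ab}$ to the faces containing $Y$. In (iii), the faces of $K_{ab}$ containing $(Y\setminus\{a,b\})\cup\{w\}$ are obtained by adding a face of $J$ and at most one of $a$ and $b$.
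\end{proof}

\begin{lemma}\label{refine}
Every subdivision $T$ of a simplicial complex $K$ is refined by a complex obtained from $K$ by a sequence of edge subdivisions.
\end{lemma}
\begin{proof}
Realize $K$ in a Euclidean space and write each simplex of $T$ as an intersection of finitely many closed half-spaces. Let $H$ be one of the bounding hyperplanes. If an edge has its ends strictly on opposite sides of $H$, subdivide it at the crossing point. All new edges have an end on $H$, so the number of crossing edges drops. Treating the hyperplanes in turn, we reach a complex in which no simplex crosses any of them. Each of its simplices lies in any simplex of $T$ that contains its barycenter.
\end{proof}

The next lemma is needed only for part (b) of the Main Theorem. It uses the fact that a vector bundle over a compact polyhedron has a triangulation as a PL microbundle, unique up to isomorphism \cite{LR65}.

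\begin{lemma}\label{embed}
Let $M$ be equivariantly stably parallelizable. Let $\tau$ act trivially on the simplex $\Delta^m$ and interchange the factors of $\Diamond*\Diamond$. For some $m\geq1$ and some $\Diamond$, there is an equivariant PL embedding of $M\times\Delta^m$ in $|\Diamond*\Diamond|$, of codimension zero, which misses every closed segment from a point $x$ of the first factor to $\tau x$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the sign representation. Choose an equivariant map $\eta\colon M\to S^k$ and a nonzero module $\R^r$ over the Clifford algebra of $\R^{k+1}$. Then $(z,y)\mapsto(z,\eta(z)y)$ is an equivariant isomorphism of vector bundles $M\times\sigma^r\to M\times\R^r$. Triangulating the quotient bundles over $M/G$, we see that the two zero sections have equivariantly PL homeomorphic neighborhoods.

Let $M\times U$ be open in $U'$. We may add the same representation to $U$ and $U'$. Add copies of $\sigma$ until its multiplicity in $U$ is $-1$ modulo $r$ and its multiplicity in $U'$ exceeds that of the trivial representation. Then add trivial summands until the two multiplicities in $U'$ are both equal to some $N$. Now $U'$ is $\R^N\times\R^N$ with the factors interchanged. Moreover $M\subset U'\times\{0\}$ has arbitrarily small invariant neighborhoods of the form $M\times\Delta^m$ in $U'\times\sigma$.

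Take $\Diamond$ of dimension $N$, with a facet $D$. The affine span of the simplex $D*\tau D$ is isomorphic to $U'\times\sigma$. Here the origin is the barycenter, and $U'\times\{0\}$ meets the simplex in the points $\frac12(x+\tau y)$ with $x,y\in D$. After scaling, $M$ lies in the interior of the simplex. Its points have $x\neq y$ because the action is free. So $M$, and hence a small neighborhood of $M$, misses the compact union of the segments.
\end{proof}

\section{Labeled Spheres}

A \textbf{labeled complex} is a simplicial complex $L$ whose vertices are partitioned into \textbf{classes}. A face is \textbf{rainbow} if it meets every class. Define
\begin{equation*}
X(L):=\Big\{x\in\cone(L)\;\Big|\;\sum_{v\in P}x_v=1\text{ for every class }P\Big\}.
\end{equation*}
This is a complex of products of simplices, and its face poset is the poset of rainbow faces.

Lov\'{a}sz complexes are of this form. As in \cite{BK07} and \cite{S08}, we record a multimorphism $\phi$ by its $n$ independent sets $\phi^{-1}(c)$. This gives
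\begin{equation}\label{homjoin}
\Hom(\Gamma,K_n)=X\big(\ind(\Gamma)*\cdots*\ind(\Gamma)\big),
\end{equation}
where there are $n$ factors and the $n$ copies of each vertex form a class.

The following is a form of simplicial transversality (compare \cite{W66}).

\begin{prop}\label{framed}
Let $L$ be a labeled PL sphere with set of classes $I$. Then $X(L)$ is a closed PL manifold, possibly empty, and $X(L)\times\R^I$ is PL homeomorphic to an open subset of $\cone(L)$. The homeomorphism is equivariant for any group of automorphisms of $L$ that permutes the classes.
\end{prop}
\begin{proof}
Let $\rho$ be rainbow. In the barycentric subdivision of $X(L)$, the link of the vertex $\rho$ is the join of the subdivided boundary of its cell with the subdivided complex $\lnk_L(\rho)$. This is a PL sphere, of dimension independent of $\rho$.

Let $W$ be the part of $\cone(L)$ where every class sum lies in $[1,2]$. Its cells are indexed by pairs consisting of a rainbow face and a face of the cube $[1,2]^I$, with the product order. Hence $W\approx X(L)\times[1,2]^I$, equivariantly, and the subcomplexes over the boundary of the cube correspond. The complement of this subcomplex in $W$ is open in $\cone(L)$.
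\end{proof}

For the converse we use Pontryagin's description of a framed manifold as a fiber of a map. The fiber is made combinatorial by the lexicographic perturbation familiar from simplicial fixed point algorithms \cite{E72}.

\begin{prop}\label{level}
\textup{(a)} Let $M$ be stably parallelizable. There is a labeled sphere $L$, obtained from some $\Diamond$ by edge subdivisions, with $X(L)\approx M\times F$ for a nonempty finite set $F$.

\textup{(b)} Let $M$ be equivariantly stably parallelizable, of index $k$. There is a labeled sphere $L$, obtained from some $\Diamond*\Diamond$ by subdividing pairs of disjoint edges $e$ and $\tau e$, such that:
\begin{itemize}
\item[(i)] every class is invariant, and $X(L)\approx_G M\times F$ for a nonempty finite set $F$ with trivial action;
\item[(ii)] there is a function $h$ from the vertices to $\{\pm1,\ldots,\pm(k+1)\}$, with $h(\tau v)=-h(v)$, that never takes opposite values on a rainbow face.
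\end{itemize}
\end{prop}
\begin{proof}
(a) For some $m\geq1$ we can embed $C=M\times\Delta^m$ with codimension zero in a facet of some $\Diamond$. Regard $\Delta^m$ as the standard simplex with vertices $e_0,\ldots,e_m$. Choose a PL surjection $g\colon\Delta^m\to\Delta^m$ that sends the boundary to $e_0$. Define $f\colon|\Diamond|\to\Delta^m$ by $f(z,y)=g(y)$ on $C$ and $f=e_0$ elsewhere. By Lemma \ref{refine}, edge subdivisions produce a complex $L$ on whose simplices $f$ is affine. Put the vertex $v$ in class $j$ if the first nonzero coordinate of $f(v)$ is $f_j(v)$.

Let $b$ be the point of $\Delta^m$ proportional to $\beta=(\epsilon^m,\ldots,\epsilon,1)$. The relative interior of a face $\rho$ meets $f^{-1}(b)$ if and only if
\begin{equation*}
\beta=\sum_{v\in\rho}x_vf(v)\quad\text{with all }x_v>0.
\end{equation*}
We claim that, for small $\epsilon>0$, this holds exactly when $\rho$ meets all the classes $0,\ldots,m$.

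Suppose $\rho$ has a vertex $v_j$ in each class $j$. Using only these vertices gives a triangular system, whose solution $x_{v_j}=\epsilon^{m-j}(1/f_j(v_j)+O(\epsilon))$ is positive. It stays positive when the other vertices of $\rho$ are given sufficiently small positive coefficients.

Suppose instead that $\rho$ misses class $j$ and that there is a solution. The coordinates before the $j$th show that $x_v=O(\epsilon^{m-j+1})$ for all $v$ in classes below $j$. Only these vertices contribute to the $j$th coordinate, which is $\epsilon^{m-j}$. This is impossible for small $\epsilon$, and the claim follows.

Thus $X(L)\approx f^{-1}(b)=M\times F$, where $F=g^{-1}(b)$ is nonempty. Triangulate $\Delta^m$ so that $g$ is affine on simplices. The simplices on which $g$ is not injective map into finitely many linear hyperplanes, and $\beta$ avoids these for small $\epsilon$. So $F$ is finite.

(b) Embed $C$ as in Lemma \ref{embed} and define $f$ as above. It is invariant. By compactness there is a $\delta>0$ such that each point of $C$ lies inside a segment from $x$ to $\tau y$ with $x,y\in|\Diamond|$ and $|x-y|>4\delta$. Subdivide edges of the two factors symmetrically until their simplices have diameter less than $\delta$. Let $Q$ be the subcomplex of the join generated by the simplices that meet $C$.

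An edge of $Q$ either lies in one factor and is shorter than $\delta$, or joins $u$ to $\tau v$ with $|u-v|>2\delta$. So no vertex of $Q$ is within two edges of its mirror image, and $Q\to Q/G$ is a double covering of simplicial complexes. Apply Lemma \ref{refine} to $Q/G$ and lift each subdivision to a pair of disjoint edges. This makes $f$ affine on the simplices in $|Q|$, and these as small as we like. On all other simplices $f$ is constant. The argument for (a) now gives (i).

For (ii), take an equivariant map $\eta\colon C\to M\to S^k$. For a vertex $v\in C$, let $i$ be the first index maximizing $|\eta_i(v)|$, and let $h(v)$ be $i$ times the sign of $\eta_i(v)$. Extend $h$ equivariantly to the other vertices, which $\tau$ permutes freely. Vertices of $C$ with opposite values have images under $\eta$ at least $2/\sqrt{k+1}$ apart. Since $b$ is near $e_m$, the fiber $f^{-1}(b)$ lies in a compact subset of the interior of $C$ that does not depend on $L$ or $\epsilon$. Every rainbow face meets this fiber. Hence, if the simplices in $|Q|$ are small enough, every rainbow face lies in $C$ and carries no opposite values.
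\end{proof}

We now describe two moves that change $L$ without changing $X(L)$. Let a class $P$ be the disjoint union of $P_1$ and $P_2$, one of which may be empty. To \textbf{split} $P$ is to pass to $L*S(p,q)$ and replace $P$ by the classes $P_1\cup\{p\}$ and $P_2\cup\{q\}$.

\begin{lemma}\label{split}
Splitting a class does not change the PL homeomorphism type of $X(L)$.
\end{lemma}
\begin{proof}
Subdivide $X(L)$ according to the sign of $\sum_{P_1}x_v-\sum_{P_2}x_v$. On the open cell of a rainbow face $\rho$, this function takes a positive value if and only if $\rho$ meets $P_1$. It takes a negative value if and only if $\rho$ meets $P_2$, and the value zero if and only if $\rho$ meets both. These are the conditions for $\rho\cup\{q\}$, $\rho\cup\{p\}$ and $\rho$, respectively, to be rainbow after the splitting. All the new rainbow faces arise in this way, so the face posets agree.
\end{proof}

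The second move undoes an edge subdivision at the cost of a pentagon. Suppose $K_{ab}$ is labeled. Let $K^{\circ}$ be a copy of $K$ in which $a$ and $b$ are renamed $a^{\circ}$ and $b^{\circ}$. Let $\Pi$ be the independence complex of the $5$--cycle with consecutive vertices $a,\bar a,w,\bar b,b$, which is itself a pentagon. Label $K^{\circ}*\Pi$ by keeping the classes of $K_{ab}$ and adding the classes $\{a^{\circ},\bar a\}$ and $\{b^{\circ},\bar b\}$.

\begin{lemma}\label{pentagon}
$X(K_{ab})\approx X(K^{\circ}*\Pi)$.
\end{lemma}
\begin{proof}
Write $s_+=\max(s,0)$. For $y\in\cone(K)$ and $t\geq0$, define $x^t=x^t(y)$ by
\begin{equation*}
x^t_w=(\min(y_a,y_b)-t)_+,\qquad x^t_a=(y_a-t)_+-x^t_w,\qquad x^t_b=(y_b-t)_+-x^t_w,
\end{equation*}
and $x^t_v=y_v$ for all other $v$. Let $X_t$ be the set of $y$ for which $x^t$ sums to $1$ over each class of $K_{ab}$. The map $x^0$ is a PL homeomorphism from $\cone(K)$ to $\cone(K_{ab})$, so $X_0\approx X(K_{ab})$.

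Put $\delta=1/3$, $\alpha=\min(y_a,\delta)$ and $\beta=\min(y_b,\delta)$. Extend $x^{\delta}$ by the coordinates
\begin{equation*}
x_{a^{\circ}}=\alpha/\delta,\qquad x_{\bar a}=1-\alpha/\delta,\qquad x_{b^{\circ}}=\beta/\delta,\qquad x_{\bar b}=1-\beta/\delta.
\end{equation*}
The result lies in $\cone(K^{\circ}*\Pi)$: we have $x_ax_b=0$, and $x_{\bar a}>0$ implies $x_a=x_w=0$, and likewise for $b$. This is a PL homeomorphism from $\cone(K)$ onto the set where the two new class sums equal $1$. Its inverse is given by $y_a=\delta x_{a^{\circ}}+x_a+x_w$ and $y_b=\delta x_{b^{\circ}}+x_b+x_w$. Hence $X_{\delta}\approx X(K^{\circ}*\Pi)$.

To compare $X_0$ and $X_{\delta}$, subdivide $\cone(K)$ by the hyperplanes $y_a=\delta$, $y_b=\delta$ and $y_a=y_b$. Both $x^0$ and $x^{\delta}$ are affine on the cells. On an open cell $E$, the support $\rho(E)$ of $x^{\delta}$ is constant. The coordinates of $x^{\delta}$ in $\rho(E)$ can be given arbitrary positive values without changing $\alpha$ and $\beta$ and without leaving $E$. Furthermore $x^0=x^{\delta}+r$, where
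\begin{equation*}
r_w=\min(\alpha,\beta),\qquad r_a=\alpha-r_w,\qquad r_b=\beta-r_w,
\end{equation*}
and the other coordinates of $r$ vanish. So $r$ is nonnegative and its coordinates sum to at most $\delta<1$. It follows that $E$ meets $X_0$ if and only if $\rho(E)$ is rainbow, and the same is true for $X_{\delta}$. The two complexes therefore have the same face poset.
\end{proof}

Both proofs are equivariant in the cases we need. We may split two distinct classes $P$ and $\tau P$ symmetrically. We may split an invariant class with $P_2=\tau P_1$ and $q=\tau p$. We may also apply Lemma \ref{pentagon} to two disjoint edges $e$ and $\tau e$ at once, since the coordinates of $r$ then sum to at most $2\delta<1$. Both moves also have the following property, which for Lemma \ref{pentagon} holds because $x^{\delta}\leq x^0$:
\begin{itemize}
\item[($*$)] deleting the new vertices from a rainbow face leaves a rainbow face of the original complex.
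\end{itemize}

\begin{cor}\label{join}
In Proposition \ref{level}\textup{(a)}, $L$ may be replaced by a labeled join $J$ of $0$--spheres and pentagons.

In Proposition \ref{level}\textup{(b)}, there is such a join $J$ with $X(J)\approx_G X(L)$ whose factors are permuted freely by $\tau$. Its classes are those of $L$, together with further classes that are permuted freely. No rainbow face of $J$ contains vertices of $L$ with opposite values of $h$.
\end{cor}
\begin{proof}
Undo the edge subdivisions in reverse order by Lemma \ref{pentagon}. This can be iterated because $K_{ab}*\Pi=(K*\Pi)_{ab}$. The last statement follows from ($*$).
\end{proof}

\section{Networks of Edges and Pentagons}

A \textbf{network} $\cN$ consists of a graph whose components, called \textbf{blocks}, are copies of $K_2$ and $C_5$, and a set of \textbf{wires}. A wire is a pair of vertices in different blocks. The labeled sphere of $\cN$ is the join of the complexes $\ind(B)$, one for each block $B$, and of $0$--spheres $S(a_e,b_e)$, one for each wire $e=\{a,b\}$. It has one class for each block vertex $v$, consisting of $v$ and all the $v_e$. We write $X(\cN)$ for the resulting manifold.

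A \textbf{painting} of $\cN$ assigns a color from $\{1,\ldots,n\}$ to each block and each wire. The \textbf{list} $\Lambda(v)$ of a vertex consists of the color of its block and the colors of the wires ending at it. We require:
\begin{itemize}
\item[(P1)] The color of a wire differs from the colors of the two blocks it meets, and two wires of the same color never end at equal or adjacent vertices.
\item[(P2)] The lists of the two ends of a wire have only the color of that wire in common.
\end{itemize}
By (P1), the class of $v$ has exactly one element of each color in $\Lambda(v)$. So the join $J_c$ of all factors of color $c$ may be regarded as a complex on the set $\{v\,|\,c\in\Lambda(v)\}$. A rainbow face is then a family of faces $\rho_c\in J_c$ that together cover the block vertices.

A \textbf{$G$--network} has an involution that permutes the blocks freely and preserves the set of wires. A wire of the form $\{a,\tau a\}$ is \textbf{flipped}. Paintings of $G$--networks are required to be invariant. The ends of a flipped wire then have the same list, and for these wires we replace (P2) by:
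\begin{itemize}
\item[(P2$'$)] If $c$ is not the color of the flipped wire $\{a,\tau a\}$, then no rainbow face has both $a$ and $\tau a$ in $\rho_c$.
\end{itemize}

\begin{prop}\label{realize}
If $\cN$ has a painting with $n\geq4$ colors, there is a graph $\Gamma$ such that $\ind(\Gamma)$ is a PL sphere and $X(\cN)$ is isomorphic to a union of components of $\Hom(\Gamma,K_n)$. For a $G$--network, the isomorphism is equivariant with respect to a linear involution of $\Gamma$, and each flipped wire is a flipped edge of $\Gamma$.
\end{prop}
\begin{proof}
The \textbf{frame} is the graph whose independence complex is the cycle $z_1,z_1',\ldots,z_n,z_n'$. Its vertices $z_1,\ldots,z_n$ are pairwise adjacent. We start with the disjoint union of the frame and the blocks, whose independence complex is a PL sphere, and we will only subdivide edges.

For each block $B$ and each color $c$ other than its own, (P1) says that the ends in $B$ of the wires of color $c$ form an independent set. Extend it to a maximal independent set $F(B,c)$ of $B$. Let
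\begin{equation*}
Y_c:=\{z_c,z_c'\}\cup\bigcup_BF(B,c),
\end{equation*}
the union being over the blocks whose color is not $c$. This is a face, and its link is the join of the $\ind(B)$ over the blocks of color $c$. We update the faces $Y_c$ as we go.

\emph{Step 1.} For each $v\in F(B,c)$ that is not the end of a wire of color $c$, subdivide the edge $vz_c$. In $Y_c$, replace $v$ by the new vertex. By Lemma \ref{links}(iii), the link of $Y_c$ is unchanged. For $d\neq c$, the set $Y_d\cup\{z_c\}$ is not a face, so Lemma \ref{links}(i) applies to $Y_d$. When this step is finished, a block vertex $v$ lies in $Y_c$ or in its link if and only if $c\in\Lambda(v)$. This will remain true.

\emph{Step 2.} For each wire $e=\{a,b\}$ that is not flipped, subdivide the edge $ab$, with new vertex $w_e$. If $e$ has color $c$, then $a,b\in Y_c$, and we replace them both by $w_e$. By Lemma \ref{links}(iii), the link of $Y_c$ gains the factor $S(a,b)$. For $d\neq c$, condition (P2) shows that $Y_d\cup\{a,b\}$ is not a face, so $Y_d$ and its link are unchanged.

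\emph{Step 3.} Treat the flipped wires, which are pairwise disjoint, in the same way. The only difference concerns the colors $d\in\Lambda(a)$ other than that of the wire $\{a,\tau a\}$. For these, $a$ and $\tau a$ lie in different factors of $J_d$, and they already span an edge of the link of $Y_d$. By Lemma \ref{links}(ii), this edge of the link is subdivided.

Let $\Gamma$ be the resulting graph. The faces $Y_c$ now partition the vertices outside the blocks. The link of $Y_c$ is $J_c$, subdivided at certain edges if there are flipped wires. By (P2$'$), none of these edges lies in a rainbow face. Any face containing a rainbow face is rainbow. So, for a rainbow face $(\rho_c)$, Lemma \ref{links}(i) shows that $\rho_c$ is a face of the link of $Y_c$, and that the faces containing it are the same there as in $J_c$.

Send $(\rho_c)$ to the multimorphism $\phi$ with $\phi^{-1}(c)=Y_c\cup\rho_c$. This embeds the face poset of $X(\cN)$ in that of $\Hom(\Gamma,K_n)$, and we have just seen that the image is closed upward. It is also closed downward, because $\phi$ gives each vertex outside the blocks a single color. Hence the image is a union of components.

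For a $G$--network, use two frames interchanged by $\tau$, and put $z_c,z_c',\tau z_c,\tau z_c'$ in $Y_c$. Choose the sets $F(B,c)$ symmetrically. In Steps 1 and 2, subdivide each edge together with its mirror image; thus $vz_c$ is paired with the edge from $\tau v$ to $\tau z_c$. The two edges are disjoint, so the subdivisions commute and the involution extends. The edges in Step 3 are invariant, and they become flipped edges of $\Gamma$. The initial cone is a product of two Euclidean spaces interchanged by $\tau$, and equivariant subdivisions do not change its equivariant PL type. So the involution is linear.
\end{proof}

\begin{prop}\label{network}
\textup{(a)} Let $J$ be a labeled join of $0$--spheres and pentagons, and let $n\geq4$. There is a network $\cN$, painted with $n$ colors, such that $X(\cN)\approx X(J)$.

\textup{(b)} Let $J$ be as in the second part of Corollary \ref{join}, and let $n\geq\max(4,k+3)$. There is a $G$--network $\cN$ with a flipped wire, painted with $n$ colors, such that $X(\cN)\approx_G X(J)$.
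\end{prop}
\begin{proof}
We only split classes, so Lemma \ref{split} provides the homeomorphisms.

(a) A class of size $r\geq4$ can be split into classes of sizes $3$ and $r-1$. So we may assume that all classes have at most three elements. Declare all the factors now present to be blocks.

Next, for each class $\{x_1,\ldots,x_r\}$, split off the elements one at a time. This creates factors $S(p_i,q_i)$ and classes
\begin{equation*}
\{x_1,p_1\},\;\ldots,\;\{x_r,p_r\},\qquad\{q_1,\ldots,q_r\}.
\end{equation*}
Declare $S(p_1,q_1)$ to be a block, called a \textbf{hub}. For $i\geq2$, the factor $S(p_i,q_i)$ is a wire from $x_i$ to $q_1$. Splitting $\{x_1,p_1\}$ into its two elements creates a wire from $x_1$ to $p_1$. We now have a network, and we call its blocks the \textbf{main blocks}. A hub meets at most three wires, and each vertex of any other block is the end of exactly one.

Give the main blocks the color $1$. Assign colors from $\{2,3,4\}$ to the \emph{ends} of the wires, so that ends at equal or adjacent vertices get different colors. This is possible for hubs, and also for pentagons since $C_5$ is $3$--colorable. It determines the lists on the main blocks, and each list omits some color.

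It remains to reconcile the two ends of each wire. Each wire has an end whose class has two elements. Splitting this class, and then one of the two resulting classes, replaces the wire by a chain consisting of a wire, a block $K_2$, and a wire. By repeating this we can insert any number of blocks.

Consider a wire whose ends $a$ and $b$ were assigned the colors $c$ and $c'$. We want a sequence of colors
\begin{equation}\label{chain}
c=c_1,\;o_1,\;c_2,\;o_2,\;\ldots,\;c_t,\;o_t,\;c_{t+1}=c'
\end{equation}
in which any three consecutive terms are distinct, $o_1\notin\Lambda(a)$, and $o_t\notin\Lambda(b)$. Painting the wires of the chain with the $c_i$ and its blocks with the $o_i$ then satisfies (P1) and (P2).

If $\alpha,\beta,\gamma,\delta$ are distinct colors, the pair $(c_i,o_i)=(\alpha,\beta)$ may be followed by $(\gamma,\alpha)$ or by $(\gamma,\delta)$. Two steps of the second kind can reverse a pair. Together with reversal, the first kind replaces either entry by any color not in the pair. So every pair of distinct colors can be reached from every other. Start from $(c,o_1)$ with $o_1\notin\Lambda(a)$, and proceed to a pair $(c_t,o_t)$ with $o_t\notin\Lambda(b)$ and $c_t\neq c'$. This gives (\ref{chain}).

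(b) Let $P$ be an invariant class, and put $P_i=P\cap h^{-1}(i)$. Split $P$ according to the sign of $h$, creating a factor $S(p,\tau p)$. From now on, every operation is accompanied by its mirror image. From the class $P_1\cup\cdots\cup P_{k+1}\cup\{p\}$, split off the sets $P_i$ one at a time. This creates factors $S(\bar s_i,s_i)$, classes $P_i\cup\{\bar s_i\}$, and a \textbf{special} class $\{p,s_1,\ldots,s_{k+1}\}$.

A rainbow face containing $s_i$ omits $\bar s_i$, so it meets $P_i$. One containing $\tau s_i$ meets $P_{-i}$. By Corollary \ref{join} and ($*$), no rainbow face contains both $s_i$ and $\tau s_i$.

Once this has been done for every invariant class, all classes are permuted freely, and so are all factors other than the $S(p,\tau p)$. Proceed as in (a), with the following changes. The factors $S(p,\tau p)$ are not declared to be blocks. Special classes are not reduced to size three, and only their elements $s_i$ are split off. This leaves the class $\{p,q_1,\ldots,q_{k+1}\}$. The factor $S(p,\tau p)$ becomes a flipped wire between the hub vertices $q_1$ and $\tau q_1$, and it is not lengthened.

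Such a hub meets $k+2\leq n-1$ wires, so their ends can be given distinct colors from $\{2,\ldots,n\}$. Each of its two lists still omits a color, so the other wires can be painted as before. Finally, when $s_i$ is split off, a rainbow face containing $q_i$ must omit $p_i$ and contain $s_i$. So no rainbow face contains both $q_i$ and $\tau q_i$, and by ($*$) this survives the later splittings. This is (P2$'$).
\end{proof}

With a fifth color we can also exclude all unwanted components.

\begin{prop}\label{rigid}
For $n\geq5$, the network in Proposition \ref{network}\textup{(a)} can be chosen so that, for the graph $\Gamma$ of Proposition \ref{realize}, the complex $\Hom(\Gamma,K_n)$ is a disjoint union of copies of $X(\cN)$.
\end{prop}
\begin{proof}
For (\ref{chain}) we use the sequence
\begin{equation*}
c,\;5,\;\alpha,\;\beta,\;\gamma,\;5,\;c'.
\end{equation*}
Here $\beta$ and $\gamma$ are distinct elements of $\{1,2,3,4\}\setminus\{c,c'\}$, and $\alpha$ is the element of $\{1,2,3,4\}$ other than $c,\beta,\gamma$.

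Let $\phi$ be any multimorphism from $\Gamma$ to $K_n$. The frame has $2n$ vertices and each color occurs on at most two of them. So the colors partition the cycle $z_1,z_1',\ldots,z_n,z_n'$ into $n$ edges. After renaming the colors, $\phi(z_c)=\{c\}$ for all $c$. The vertices $z_c'$ were not used in any subdivision, so we may also renumber them so that $\phi(z_c')=\{c\}$. It suffices to show that every vertex of $Y_c$ has color $c$, for then $\phi$ lies in the corresponding copy of $X(\cN)$.

A vertex created from $vz_c$ in Step 1 is adjacent to all $z_d$ with $d\neq c$, so it has color $c$. Call a color \textbf{present} at a block if it is the color of the block or of a wire meeting it. Suppose $d$ is not present at $B$. Then Step 1 was applied to all of the maximal independent set $F(B,d)$. So each vertex of $B$ became adjacent either to $z_d$ or to a new vertex of color $d$. This gives the first of two rules; the second is immediate from the definition of $\Gamma_{ab}$.
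\begin{itemize}
\item The vertex $w_e$ can only have colors present at both blocks met by $e$.
\item If $e$ and $e'$ end at adjacent vertices of a block, then $w_e$ and $w_{e'}$ are adjacent.
\end{itemize}

Let $w_1,w_2,w_3,w_4$ belong to the four wires of a chain. The colors present at its three blocks are $\{c,5,\alpha\}$, $\{\alpha,\beta,\gamma\}$ and $\{\gamma,5,c'\}$, and $5$ is not present at a main block. By the first rule,
\begin{equation*}
\phi(w_1)\subseteq\{c,\alpha\},\quad\phi(w_2)=\{\alpha\},\quad\phi(w_3)\subseteq\{\alpha,\gamma\},\quad\phi(w_4)\subseteq\{\gamma,c'\}.
\end{equation*}
By the second, $\phi(w_1)=\{c\}$, $\phi(w_3)=\{\gamma\}$ and $\phi(w_4)=\{c'\}$, as required.
\end{proof}

\section{Main Results}

\begin{theorem}\label{necessary}
Every graph coloring manifold is stably parallelizable, and in particular orientable. If $\Gamma$ has a linear involution, then $\Hom(\Gamma,K_n)\times\R^{V_{\Gamma}}$ is equivariantly PL homeomorphic to an open subset of a representation of $G$. Here $V_{\Gamma}$ is the vertex set of $\Gamma$.
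\end{theorem}
\begin{proof}
By (\ref{homjoin}) and Proposition \ref{framed}, this product is equivariantly PL homeomorphic to an open subset of $\cone(\ind(\Gamma))^n$.
\end{proof}

This proves the orientability conjecture of \cite{CL06}. We can now assemble the characterization.

\begin{maintheorem}
\textup{(a)} Let $n\geq4$. A closed connected PL manifold $M$ is PL homeomorphic to a component of a graph coloring manifold $\Hom(\Gamma,K_n)$ if and only if $M$ is stably parallelizable. For $n\geq5$, the graph can be chosen so that every component is PL homeomorphic to $M$.

\textup{(b)} Let $M$ be a closed PL manifold with a free involution, of index $k$, and let $n\geq\max(4,k+3)$. Then $M$ is equivariantly PL homeomorphic to a union of components of a graph coloring manifold $\Hom(\Gamma,K_n)$, with the action induced by a linear involution of $\Gamma$, if and only if $M$ is equivariantly stably parallelizable. The involution of $\Gamma$ can be chosen to flip an edge.
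\end{maintheorem}
\begin{proof}
Components are open, so both conditions are necessary by Theorem \ref{necessary}. Conversely, Proposition \ref{level} and Corollary \ref{join} give a labeled join $J$ of $0$--spheres and pentagons with $X(J)\approx M\times F$. Proposition \ref{network} replaces $J$ by a painted network $\cN$. Proposition \ref{realize} then realizes $X(\cN)$, and hence a single copy of $M$, as a union of components of a graph coloring manifold. In case (b) every step is equivariant, the involution is linear, and it flips an edge. The last assertion of (a) is Proposition \ref{rigid}.
\end{proof}

The situation with three colors is entirely different.

\begin{prop}\label{three}
The components of the graph coloring manifolds $\Hom(\Gamma,K_3)$ are exactly the tori $(S^1)^d$, $d\geq0$.
\end{prop}
\begin{proof}
The complex is the product of the $\Hom(\Gamma_i,K_3)$ over the components $\Gamma_i$ of $\Gamma$. Each $\ind(\Gamma_i)$ is a link in $\ind(\Gamma)$, hence a PL sphere, so each factor is a closed manifold. By Theorem 1.1 of \cite{FIKNS24}, the Lov\'{a}sz complex from a connected graph to a cycle is homotopy equivalent to a disjoint union of points and circles. A closed manifold of this homotopy type is itself such a union. Conversely, $d\geq1$ disjoint edges give $(S^1)^d$, and the complement of a hexagon gives a finite set of points.
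\end{proof}

\begin{cor}\label{examples}
For each $n\geq4$, the following occur as components of graph coloring manifolds $\Hom(\Gamma,K_n)$:
\begin{itemize}
\item[(i)] all connected Stiefel manifolds $V_{m,r}$ and all compact connected Lie groups;
\item[(ii)] all closed connected orientable manifolds of dimension at most three;
\item[(iii)] a closed $4$--manifold with any given finitely presented fundamental group.
\end{itemize}
The complex projective plane does not occur for any $n$.
\end{cor}
\begin{proof}
Stiefel manifolds and orientable surfaces are regular level sets in Euclidean spaces, while Lie groups and orientable $3$--manifolds are parallelizable. For (iii), embed a $2$--complex with the given fundamental group in $\R^5$ and take the boundary of a regular neighborhood. It is bicollared, and it has the same fundamental group by general position. The complex projective plane has $w_2\neq0$.
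\end{proof}

\begin{cor}
No algorithm decides, given a graph $\Gamma$ for which $\ind(\Gamma)$ is a PL sphere, whether the components of $\Hom(\Gamma,K_5)$ are simply connected.
\end{cor}
\begin{proof}
The graphs obtained from a frame and blocks by the operations $\Gamma\mapsto\Gamma_{ab}$ can be enumerated, and so can the pairs of finite presentations of isomorphic groups. Given a presentation, we can therefore search for such a graph for which $\Hom(\Gamma,K_5)$ is nonempty and all components have the presented fundamental group. The search succeeds by the Main Theorem and Corollary \ref{examples}(iii). An algorithm as in the statement would thus decide whether a finitely presented group is trivial, which is impossible \cite{R58}.
\end{proof}

For $n=4$ we have realized $M$ only as a component, without control of the other components. Our equivariant construction is also limited to involutions: it divides an invariant class into two halves joined by a single flipped wire. Proposition \ref{framed}, on the other hand, applies to every group of symmetries, including the dihedral group of the pentagon considered in \cite{DO13}. This suggests:

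\begin{question}
Let a finite group act freely on a closed PL manifold $M$, and suppose that $M\times U$ is equivariantly PL homeomorphic to an open subset of $U'$ for some representations $U$ and $U'$. Is $M$ equivariantly homeomorphic to a union of components of a graph coloring manifold $\Hom(\Gamma,K_n)$, with the action induced by automorphisms of $\Gamma$?
\end{question}

\end{document}
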